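\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{{\Lambda^\circ}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Noncommutative tori and tight Gabor frames]{Projections in noncommutative tori and tight Gabor frames by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luef's theorem that links projections in noncommutative tori, tight Gabor frames and the Wexler--Raz relations. The proof uses Plancherel's theorem, the orthogonality of characters and Bessel's inequality. It needs no Poisson summation, Janssen representation or Morita equivalence, and not even the completeness of the trigonometric system. It covers all lattices in all dimensions. We also make explicit a normalization without which the theorem fails.
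\end{abstract}
\maketitle

\section{Introduction}

Rieffel showed that projections in noncommutative tori can be obtained as inner products in equivalence bimodules \cite{ri81,ri88}. For the torus generated by the time-frequency shifts $\pi(\lambda)$ along a lattice $\Lambda\subset\R^{2d}$, these inner products have the form
\[
 P_g=\sum_{\lambda\in\Lambda}\langle g,\pi(\lambda)g\rangle\,\pi(\lambda).
\]
Here $\pi(x,\omega)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$, and $g\in L^2(\R^d)$ is a well localized window. The same data define the {\it Gabor system} $\G(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$. It is a {\it tight frame} with bound $C>0$ if
\[
 \sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2=C\|f\|^2\qquad\text{for all } f\in L^2(\R^d).
\]
The main result of Luef \cite[Theorems 3.3 and 4.1]{lu11} says that $P_g$ is a projection exactly when $\G(g,\Lambda)$ is a tight frame, and exactly when the Gabor system over the adjoint lattice $\Lc$ is orthogonal. This has to be read with the normalization $\|g\|^2=\vol(\Lambda)$. The normalization is built into two of the four conditions in \cite{lu11}, but it is not a hypothesis there, and without it the statement is false (Example~\ref{ex}). We prove the normalized theorem and deduce what holds for windows of arbitrary norm.

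The orthogonality relations in question go back to Wexler and Raz \cite{wr90} and were established on $L^2$ in \cite{dll95,ja95,rs97}. Luef derives his theorem from the bimodule structure of \cite{lu09,ri88}. Its core is the Fundamental Identity of Gabor Analysis (FIGA), an instance of the Poisson summation formula. The same identity underlies the later treatment of Jakobsen and Luef \cite{jl18}, where the range of the projection is prescribed. The most economical account of the frame-theoretic part known to us is that of Gr\"ochenig and Koppensteiner \cite[Corollary 4.5]{gk18}. They compute the Fourier transform of a product of short-time Fourier transforms and apply Poisson summation. To use the resulting FIGA pointwise, they prove a separate lemma on Bessel duality, which transfers upper frame bounds between $\Lambda$ and $\Lc$.

Our observation is that this last step, carried out without loss, makes the others unnecessary. The proof of \cite[Lemma 3.4]{gk18}, which was inspired by \cite{dll95}, starts from what is essentially our identity \eqref{av1}. It then estimates the integrand pointwise by means of an auxiliary Schwartz window, at the cost of a constant. We evaluate the integral that arises exactly, see \eqref{av2}. For the lattice $\Lambda$ this shows that tightness implies orthogonality. For the lattice $\Lc$ it turns Bessel's inequality into the sharp upper frame bound. This bound is attained on average, so the frame is tight. Averaging a frame inequality over a fundamental domain is the idea of Janssen's ``classroom proof'' of the density theorem, see \cite[Section 7]{rv22}.

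Section 2 contains the definitions and the two averaging identities. In Section 3 we prove the theorem, and in Section 4 we comment on the scope of the argument. None of the results cited above is used in the proofs.

\section{Time-frequency shifts and noncommutative tori}

\subsection{Basics on lattices and time-frequency shifts}
Inner products are linear in the first variable. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $\|\cdot\|_2$ for the $\ell^2$-norm. The operators $\pi(z)$ are unitary and strongly continuous in $z$. For $z=(x,\omega)$ and $z'=(y,\eta)$ they satisfy
\begin{equation}\label{comm}
 \pi(z)\pi(z')=c(z,z')\,\pi(z+z')=e^{2\pi i z\cdot Jz'}\pi(z')\pi(z),
\end{equation}
where $c(z,z')=e^{-2\pi ix\cdot\eta}$ and $J(y,\eta)=(-\eta,y)$. The function $\omega\mapsto\langle f,\pi(x,\omega)h\rangle$ is the Fourier transform of $f\,\overline{h(\cdot-x)}$. Plancherel's theorem and an integration in $x$ therefore give {\it Moyal's identity}
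\begin{equation}\label{moyal}
 \int_{\R^{2d}}|\langle f,\pi(z)h\rangle|^2\,dz=\|f\|^2\|h\|^2,\qquad f,h\in L^2(\R^d).
\end{equation}

Let $\Lambda=L\Z^{2d}$ with $L\in GL_{2d}(\R)$. We use the fundamental domain $Q=L[-\frac12,\frac12)^{2d}$ and put $v=\vol(\Lambda)=|\det L|$. The {\it adjoint lattice} $\Lc$ consists of those $\mu$ for which $\pi(\mu)$ commutes with all $\pi(\lambda)$, $\lambda\in\Lambda$. By \eqref{comm} we have $\Lc=(JL)^{-T}\Z^{2d}$, and hence
\begin{equation}\label{dual}
 \vol(\Lc)=v^{-1},\qquad (\Lc)^\circ=\Lambda .
\end{equation}
The substitution $z=Lt$ shows that the characters $z\mapsto e^{-2\pi i\mu\cdot Jz}$, $\mu\in\Lc$, are pairwise orthogonal in $L^2(Q)$. For $a\in\ell^1(\Lambda)$ we set $\pi_\Lambda(a)=\sum_\lambda a(\lambda)\pi(\lambda)$.

\begin{proposition}\label{average}
Let $g,h\in L^2(\R^d)$ with $\|h\|=1$, and let $b\in\ell^1(\Lc)$. Put $B=\pi_\Lc(b)$ and $f_z=B^*\pi(z)h$. Then
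\begin{align}
 \int_Q\sum_{\lambda\in\Lambda}|\langle f_z,\pi(\lambda)g\rangle|^2\,dz&=\|Bg\|^2,\label{av1}\\
 \int_Q\|f_z\|^2\,dz&=\vol(\Lambda)\,\|b\|_2^2.\label{av2}
\end{align}
\end{proposition}

\begin{proof}
Since $B$ commutes with $\pi(\lambda)$, we have $|\langle f_z,\pi(\lambda)g\rangle|=|\langle\pi(z-\lambda)h,Bg\rangle|$. The sets $Q-\lambda$ tile $\R^{2d}$, so \eqref{av1} is Moyal's identity for $Bg$ and $h$. By \eqref{comm},
\[
 \pi(z)^*f_z=\sum_{\mu\in\Lc}\overline{b(\mu)}\,e^{-2\pi i\mu\cdot Jz}\,\pi(\mu)^*h .
\]
The series converges uniformly, and its terms are pairwise orthogonal as vector-valued functions on $Q$. Thus \eqref{av2} is the theorem of Pythagoras.
\end{proof}

By \eqref{dual} the proposition also holds with $\Lambda$ and $\Lc$ interchanged. In particular, \eqref{av2} recovers the known fact that $\pi_\Lc$ and $\pi_\Lambda$ are injective on $\ell^1$, cf.\ \cite[Proposition 2.2]{ri88}.

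\subsection{Modulation spaces and algebra-valued inner products}
For $s\ge0$ let $w_s(z)=(1+|z|)^s$. The algebra $\A^1_s(\Lambda,c)$ consists of the operators $\pi_\Lambda(a)$ with $aw_s\in\ell^1(\Lambda)$, and the {\it smooth noncommutative torus} is $\A^\infty(\Lambda,c)=\bigcap_s\A^1_s(\Lambda,c)$. These algebras carry the trace $\tr_\Lambda(\pi_\Lambda(a))=a(0)$.

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, so that $|\langle\varphi,\pi(z)\varphi\rangle|=e^{-\pi|z|^2/2}$. A function $g\in L^2(\R^d)$ belongs to the {\it modulation space} $M^1_s(\R^d)$ if $F(z)=|\langle g,\pi(z)\varphi\rangle|$ satisfies $Fw_s\in L^1(\R^{2d})$. A Schwartz function $g$ belongs to every $M^1_s(\R^d)$, because $\langle g,\pi(x,\omega)\varphi\rangle$ is a partial Fourier transform of the Schwartz function $g(t)\varphi(t-x)$.

The following standard estimate, cf.\ \cite[Chapter 12]{gr01}, shows that the objects in the theorem are well defined. We include the proof for completeness.

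\begin{lemma}\label{sum}
If $g\in M^1_s(\R^d)$, then $\sum_{\lambda\in\Lambda}|\langle g,\pi(\lambda)g\rangle|\,w_s(\lambda)<\infty$ for every lattice $\Lambda$.
\end{lemma}

\begin{proof}
Polarizing \eqref{moyal} gives $\langle f,k\rangle=\int\langle f,\pi(z)\varphi\rangle\langle\pi(z)\varphi,k\rangle\,dz$. We apply this twice and obtain
\[
 |\langle g,\pi(\lambda)g\rangle|\le\iint F(z)F(z')\,e^{-\pi|\lambda+z'-z|^2/2}\,dz\,dz'.
\]
Now multiply by $w_s(\lambda)\le w_s(z)w_s(z')w_s(\lambda+z'-z)$ and sum over $\lambda$. The result is finite, since $u\mapsto\sum_\lambda w_s(\lambda+u)e^{-\pi|\lambda+u|^2/2}$ is continuous and periodic, hence bounded.
\end{proof}

Thus $P_g={}_\Lambda\langle g,g\rangle$ lies in $\A^1_s(\Lambda,c)$ for $g\in M^1_s(\R^d)$, and in $\A^\infty(\Lambda,c)$ for $g\in\mathscr S(\R^d)$. Its trace is $\|g\|^2$.

An expression $\langle f,Ug\rangle U$ does not change when the operator $U$ is multiplied by a scalar of modulus one. We may therefore ignore the cocycle when we reindex sums of such terms. For instance, $P_g^*=\sum_\lambda\langle g,\pi(\lambda)^*g\rangle\pi(\lambda)^*=P_g$. In the same way, Rieffel's second inner product is
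\begin{equation}\label{right}
 \langle g,g\rangle_\Lc=v^{-1}\sum_{\mu\in\Lc}\langle g,\pi(\mu)^*g\rangle\pi(\mu)^*
 =v^{-1}\sum_{\mu\in\Lc}\langle g,\pi(\mu)g\rangle\pi(\mu).
\end{equation}
As in \cite{lu11}, we write $g\in\mathbb S(V_\Lc)$ if $\langle g,g\rangle_\Lc=I$.

\section{Projections and tight Gabor frames}

Throughout this section $g\in M^1_s(\R^d)$ for some $s\ge0$. For $a\in\ell^1(\Lambda)$ define the {\it synthesis operator} and the {\it Gram operator} of $\G(g,\Lambda)$ by
\[
 Da=\pi_\Lambda(a)g,\qquad (Ga)(\lambda)=\langle Da,\pi(\lambda)g\rangle .
\]
The matrix entries of $G$ have modulus $|\langle g,\pi(\lambda-\nu)g\rangle|$, so $G$ is bounded on $\ell^1$ and on $\ell^2$ by Lemma~\ref{sum}. Since $\|Da\|^2=\langle Ga,a\rangle$, the operator $D$ extends to $\ell^2(\Lambda)$. We have $D^*f=(\langle f,\pi(\lambda)g\rangle)_\lambda$ and $G=D^*D$.

The next lemma is a Hilbert space form of Rieffel's criterion for projections, cf.\ \cite{ri81} and \cite[Lemma 3.2]{lu11}.

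\begin{lemma}\label{gram}
$P_g$ is a projection if and only if $D$ is a partial isometry.
\end{lemma}

\begin{proof}
For $\nu\in\Lambda$ we have
\[
 \pi(\nu)P_g=\sum_\lambda\langle\pi(\nu)g,\pi(\nu)\pi(\lambda)g\rangle\,\pi(\nu)\pi(\lambda)
 =\sum_\lambda\langle\pi(\nu)g,\pi(\lambda)g\rangle\,\pi(\lambda).
\]
Hence $\pi_\Lambda(a)P_g=\pi_\Lambda(Ga)$ for all $a\in\ell^1(\Lambda)$. As $\pi_\Lambda$ is injective, the selfadjoint operator $P_g$ is idempotent if and only if $G=D^*D$ is.
\end{proof}

We come to the main theorem. For $\|g\|^2=\vol(\Lambda)$, conditions (i)--(iv) are those of \cite{lu11}. Condition (v) is added because the proof passes through it.

\begin{theorem}\label{main}
Let $\Lambda$ be a lattice in $\R^{2d}$ and let $g$ belong to $M^1_s(\R^d)$, respectively to $\mathscr S(\R^d)$. The following conditions are equivalent:
\begin{enumerate}
 \item[(i)] $\G(g,\Lambda)$ is a tight frame for $L^2(\R^d)$ with bound $1$.
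 \item[(ii)] $\G(g,\Lc)$ is an orthogonal system and $\|g\|^2=\vol(\Lambda)$.
 \item[(iii)] $g\in\mathbb S(V_\Lc)$.
 \item[(iv)] $\langle g,\pi(\mu)g\rangle=\vol(\Lambda)\,\delta_{\mu,0}$ for all $\mu\in\Lc$.
 \item[(v)] $D\colon\ell^2(\Lambda)\to L^2(\R^d)$ is a contraction and $\|g\|^2=\vol(\Lambda)$.
\end{enumerate}
They hold if and only if $P_g$ is a projection of trace $\vol(\Lambda)$ in $\A^1_s(\Lambda,c)$, respectively in $\A^\infty(\Lambda,c)$.
\end{theorem}

\begin{proof}
Conditions (ii) and (iv) are equivalent by \eqref{comm}. Conditions (iii) and (iv) are equivalent by \eqref{right} and the injectivity of $\pi_\Lc$.

\smallskip
(i)$\Rightarrow$(ii). By (i), the left-hand sides of \eqref{av1} and \eqref{av2} agree. So $\|\sum_\mu b(\mu)\pi(\mu)g\|^2=v\|b\|_2^2$ for all $b\in\ell^1(\Lc)$, and (ii) follows by polarization.

\smallskip
(ii)$\Rightarrow$(v). Let $a\in\ell^1(\Lambda)$. We apply Proposition~\ref{average} to the lattice $\Lc$, with fundamental domain $Q^\circ$ and $f_z=\pi_\Lambda(a)^*\pi(z)h$. Bessel's inequality for the orthonormal system $(v^{-1/2}\pi(\mu)g)_{\mu\in\Lc}$ and \eqref{dual} give
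\[
 \|Da\|^2=\int_{Q^\circ}\sum_{\mu\in\Lc}|\langle f_z,\pi(\mu)g\rangle|^2\,dz
 \le v\int_{Q^\circ}\|f_z\|^2\,dz=\|a\|_2^2 .
\]

\smallskip
(v)$\Rightarrow$(i). Let $\|h\|=1$. By \eqref{av1} with $B=I$,
\begin{equation}\label{defect}
 \int_Q\big(1-\|D^*\pi(z)h\|_2^2\big)\,dz=v-\|g\|^2 .
\end{equation}
By (v), the right-hand side is zero and the integrand is nonnegative. The integrand is also continuous, so it vanishes at $z=0$. Thus $D^*$ is an isometry, which is (i).

\smallskip
Finally, if the five conditions hold, then $D^*$ is an isometry. By Lemma~\ref{gram}, $P_g$ is a projection, and its trace is $\|g\|^2=v$. Conversely, if $P_g$ is a projection of trace $v$, then (v) holds by Lemma~\ref{gram}, because a partial isometry is a contraction.
\end{proof}

The theorem also settles the case of windows that are not normalized.

\begin{corollary}\label{cor}
Let $g\ne0$ belong to $M^1_s(\R^d)$.
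\begin{enumerate}
 \item[(a)] $\G(g,\Lambda)$ is a tight frame for $L^2(\R^d)$ if and only if $\G(g,\Lc)$ is orthogonal, and if and only if $v\|g\|^{-2}P_g$ is a projection. The frame bound is then $\|g\|^2/v$.
 \item[(b)] $P_g$ is a projection if and only if $\G(g,\Lambda)$ is a tight frame with bound $1$ for its closed linear span. In that case $\tr_\Lambda(P_g)\le v$, with equality if and only if this span is $L^2(\R^d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $\G(g,\Lambda)$ is tight with bound $C$, then $C^{-1/2}g$ satisfies (i), hence (ii), and so $C=\|g\|^2/v$. Now apply the theorem to $v^{1/2}g/\|g\|$.

(b) The closed span is $(\ker D^*)^\perp$, and $D$ is a partial isometry if and only if $D^*$ is isometric on this space. So Lemma~\ref{gram} gives the first claim. The inequality follows from \eqref{defect}. By the theorem, equality is equivalent to (i), that is, to $\ker D^*=\{0\}$.
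\end{proof}

In particular, the trace condition in Theorem~\ref{main} may be replaced by the completeness of $\G(g,\Lambda)$. If all normalizations are omitted, then both directions of the last assertion of the theorem fail.

\begin{example}\label{ex}
Choose a real function $g\in C_c^\infty(\R)$ with support in $(0,2)$ and $\sum_{k\in\Z}g(t-k)^2=1$, and let $\Gamma=2\Z\times\Z$. The even translates of $g$ have disjoint supports, and $\int g(t)^2e^{-2\pi int}\,dt=\delta_{n,0}$ for $n\in\Z$. Hence $\G(g,\Gamma)$ is orthonormal.

For $\Lambda=\Gamma$ we get the projection $P_g=I$. All elements of $\G(g,\Lambda)$ vanish on a common neighbourhood of $0$, so this system is not a frame for $L^2(\R)$. By Corollary~\ref{cor}(a) the system $\G(g,\Lc)$ is not orthogonal, and so (iii) and (iv) fail as well.

For $\Lambda=\Gamma^\circ=\Z\times\frac12\Z$ the system $\G(g,\Lc)$ is orthogonal. By Corollary~\ref{cor}(a), $\G(g,\Lambda)$ is a tight frame and $\frac12P_g$ is a nonzero projection. Therefore $P_g$ is not a projection.
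\end{example}

\section{Final remarks}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(v)$\Rightarrow$(i) use no regularity of the window, provided that the contractivity in (v) is read as $\|Da\|\le\|a\|_2$ for $a\in\ell^1(\Lambda)$. They prove the Wexler--Raz characterization of tight Gabor frames for every $g\in L^2(\R^d)$, with no a priori upper frame bound. For the indicator function of $[0,1]$ and $\Lambda=\Z^2$ we obtain Parseval's identity for Fourier series as a consequence.

The computation in (ii)$\Rightarrow$(v) applies to any upper frame bound. Together with \eqref{dual}, it shows that $\G(g,\Lambda)$ has upper frame bound $C$ if and only if $\G(g,\Lc)$ has upper frame bound $vC$. This sharp form of Bessel duality is known. See \cite{jl16} for a proof based on the FIGA and \cite{el25} for one based on von Neumann algebras.

In \cite{lu11} the theorem is applied to the canonical tight windows $(DD^*)^{-1/2}g$ of specific Gabor frames. These applications require the frame property of the particular window and the spectral invariance theorem of \cite{gl04}. Both are separate from the theorem proved here, and we have nothing to add to their proofs.

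\end{document}
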